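\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Perc}{\mathcal{P}}
\newcommand{\cb}{\eta^{cb}}

\title{A short proof of the dynamical Gibbs-non-Gibbs transitions\\
in lattice Widom-Rowlinson models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the hard-core and the soft-core Widom-Rowlinson model on $\Z^d$ under
independent spin flips. Kissel and K\"ulske showed that the hard-core model becomes
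non-Gibbsian at once and, for unequal intensities, becomes Gibbsian again at an explicit
time, whereas the soft-core model stays Gibbsian for a while and can lose this property
later. We give a short common proof of these results. It rests on the fact that the
dynamics preserves vacancies. Comparing a volume with the same volume left empty yields one
formula for all time-evolved kernels, and surrounding a volume by empty sites identifies
every specification on a dense set of configurations.
\end{abstract}

\section{Introduction}

A Gibbs measure need not remain Gibbsian when its spins are flipped independently. This was
discovered for the low-temperature Ising model by van Enter, Fern\'andez, den Hollander and
Redig \cite{EFHR}. The cause is a hidden phase transition: the spins at time zero,
conditioned on a suitable configuration at time $t$, can transmit the influence of that
configuration over arbitrary distances.

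For the Widom-Rowlinson model \cite{WR}, a gas of particles of two signs which repel each
other, the effect is stronger. In the continuum, Jahnel and K\"ulske \cite{JK} found an
immediate loss of the Gibbs property, discontinuities on a set of full measure, and a sharp
recovery time. Kissel and K\"ulske \cite{KK} established the same picture for the hard-core
model on $\Z^d$, and showed that a soft-core repulsion leads to Ising-like behavior instead.
For later work on trees, see \cite{BKK,BKS}.

The proofs in \cite{KK} treat the two lattice models by different methods. For the hard-core
model they rewrite the finite-volume kernels as ratios of sums of cluster products, adapt
several propositions of \cite{JK}, and use a separate integral estimate in each intensity
regime. For the soft-core model they apply the Dobrushin comparison theorem on punctured
lattices, and take the loss of the Gibbs property from \cite{EFHR}.

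The present paper proves all the dynamical theorems of \cite{KK} without these steps. Given
the configuration at time $t$, the initial signs form an Ising model on the occupied sites.
Lemma \ref{lem:vac} expresses the time-evolved kernels through local expectations in this
model. Hence the evolved measure is Gibbs when these expectations are continuous. It is
non-Gibbs when the kernels oscillate along configurations with \emph{finitely many
particles}, where neither the starting measure nor the choice of specification plays a role.
In the hard-core case each cluster is a single spin, and all that remains is to look at the
sign of the field acting on a large cluster. We use no result of \cite{KK,JK,EFHR}. Besides
basic facts on Gibbs measures and FKG monotonicity, we quote only the Peierls count of
contours and the uniqueness of the Ising state in a nonzero field, both for
Theorem \ref{thm:scloss} alone.

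Several ideas are borrowed. The two-layer picture and the checkerboard configuration come
from \cite{EFHR}, and the selection of a phase by a thick annulus from \cite{EFS}. That a
continuous backward kernel implies regularity of the image measure is a principle found in
\cite{EFHR,KO,BV}, and semicontinuity of monotone limits is exploited in \cite{FP}. The
competition of fields on a cluster and the decoupling by an empty shell appear in
\cite{JK,KK}; see also the barriers of \cite{Ba}. Ratios taken against an empty site are
discrete Papangelou intensities, as in \cite{JKZ}. The shift in our Peierls argument is
Dobrushin's \cite{Do}. What we add is the reduction of both models, in all regimes, to
Lemma \ref{lem:vac} and Proposition \ref{prop:crit}.

Section \ref{sec:setup} defines the models and states the results. Theorems \ref{thm:rec}
and \ref{thm:loss} concern the hard-core model and contain Theorems 2.9, 2.12 and 2.13 of
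the arXiv version of \cite{KK}. Theorems \ref{thm:scgibbs} and \ref{thm:scloss} concern the
soft-core model and contain Theorems 2.14--2.17 there. Section \ref{sec:static} studies the
static model at time zero, constrained by the configuration at time $t$, and Section
\ref{sec:dyn} deduces the theorems. The hard-core results need only Subsection
\ref{sec:first}, the opening of Section \ref{sec:dyn}, and Subsection \ref{sec:hc}. The
equilibrium results of \cite{KK} are neither used nor reproved.

\section{Setup and main results}\label{sec:setup}

\subsection{The hard-core and soft-core models}

Let $E=\{-1,0,1\}$ and let $\Omega=E^{\Z^d}$ carry the product topology. A site $i$ is
\emph{occupied} in $\omega$ if $\omega_i\neq0$. The \emph{clusters} of $\omega$ are the
connected components of its occupied set for the nearest-neighbor relation $\sim$. We call
$\omega$ \emph{finite} if its occupied set is finite. The letters $\Delta,\Lambda$ denote
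finite subsets of $\Z^d$, $\partial\Lambda$ is the outer boundary of $\Lambda$, and
$\Lambda_n=[-n,n]^d\cap\Z^d$. The constant configurations are written $+,-,0$, and
$\sigma_\Delta\omega$ equals $\sigma$ on $\Delta$ and $\omega$ elsewhere.

A \emph{specification} is a family of probability vectors $\tilde\gamma_\Delta(\cdot|\eta)$
on $E^\Delta$, measurable in $\eta_{\Delta^c}$, such that
\begin{equation}\label{eq:cons}
\tilde\gamma_{\Delta'}(\eta_{\Delta'}|\eta)=\tilde\gamma_\Delta(\eta_\Delta|\eta)
\sum_{\xi\in E^\Delta}\tilde\gamma_{\Delta'}(\xi\,\eta_{\Delta'\setminus\Delta}|\eta)
\qquad\text{for all }\Delta\subset\Delta',\ \eta\in\Omega .
\end{equation}
It is a specification \emph{for} a measure if it is a version of the conditional
probabilities of that measure.

\begin{definition}
A configuration is \emph{bad} for $\tilde\gamma$ if one of the functions
$\tilde\gamma_\Delta(\xi|\cdot)$ is discontinuous there, and \emph{good} otherwise. A measure
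is \emph{Gibbs} if it has a quasilocal specification, that is, one without bad configurations.
\end{definition}

Thus the perturbation far away may depend on the volume. This is the notion of \cite{JK} and
the one with which the proofs in \cite{KK} operate, although Definition 2.10 there is worded
with fixed exterior configurations.

\begin{definition}
Let $\lambda>0$, $h\in\R$ and $\beta\in(0,\infty]$. Let $N_\Lambda(\omega)$ count the bonds
$\{i,j\}$ which meet $\Lambda$ and have $\omega_i\omega_j=-1$. The Widom-Rowlinson
specification is
\[
\gamma_\Lambda(\sigma|\omega)=\frac{B_\Lambda(\sigma_\Lambda\omega)}
{\sum_{\sigma'\in E^\Lambda}B_\Lambda(\sigma'_\Lambda\omega)},\qquad
B_\Lambda(\omega)=e^{-\beta N_\Lambda(\omega)}\prod_{i\in\Lambda}\lambda^{\omega_i^2}e^{h\omega_i},
\]
with $\infty\cdot0=0$. The model is \emph{hard-core} if $\beta=\infty$ and \emph{soft-core}
if $\beta<\infty$.
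\end{definition}

The corresponding a priori measure is $\alpha(a)\propto\lambda^{a^2}e^{ha}$; for a priori
measures with zeros see the end of Subsection \ref{sec:scgibbs}. By symmetry we assume
$h\geq0$. We write $\mathcal G$ for the set of measures specified by $\gamma$. By
monotonicity, $\mu^+=\lim_\Lambda\gamma_\Lambda(\cdot|+)$ exists and is extremal in
$\mathcal G$ \cite{GHM}. Extremal measures are tail trivial, and conditioning on a tail event
preserves $\mathcal G$ \cite[Theorem 7.7]{Ge}.

\subsection{Dobrushin condition}

Let $\beta<\infty$ and $\varphi(y)=\frac12(1+\tanh y)$. For $x\in\R$ put
\begin{equation}\label{eq:c}
\begin{split}
c(x)&=2d\max_{k\in\Z,\,|k|<2d}
\Big[\varphi\big(x+\tfrac{\beta}{2}(k+1)\big)-\varphi\big(x+\tfrac{\beta}{2}(k-1)\big)\Big]\\
&=\max_{k\in\Z,\,|k|<2d}\ \frac{2d\sinh\beta}{\cosh\beta+\cosh(2x+k\beta)} .
\end{split}
\end{equation}
The function $c$ is continuous, is at most $2d\tanh(\beta/2)$, and tends to $0$ as
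$|x|\to\infty$. Let $\bar\alpha$ be $\alpha$ conditioned on $\{-1,1\}$. The soft-core model
with a priori measure $\bar\alpha$ puts a plus at $i$ with conditional probability
$\varphi(h+\frac\beta2\sum_{j\sim i}\omega_j)$, so its Dobrushin constant is exactly $c(h)$.

\subsection{Time-evolution}

For $t>0$ define $\theta>0$ by $\tanh\theta=e^{-2t}$. It decreases from $\infty$ to $0$ as
$t$ grows. Each particle changes its sign at rate one, so the single-site kernel is
\[
p_t(0,0)=1,\qquad p_t(a,b)=\frac{1+ab\,e^{-2t}}{2}=\frac{e^{\theta ab}}{2\cosh\theta}
\quad(a,b=\pm1),
\]
all other entries being zero. We draw $\omega$ from $\mu\in\mathcal G$ and then the $\eta_i$
independently from $p_t(\omega_i,\cdot)$. The law of $\eta$ is the time-evolved measure
$\mu_t$. Put
\[
t_G=\frac12\log\frac{\alpha(1)+\alpha(-1)}{\alpha(1)-\alpha(-1)}=\frac12\log\coth h ,
\]
with $t_G=\infty$ for $h=0$. Then $t<t_G$ means $\theta>h$, and $t>t_G$ means $\theta<h$.

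\begin{theorem}\label{thm:rec}
In the hard-core model with $h>0$, the measure $\mu^+_t$ is Gibbs for all $t>t_G$.
\end{theorem}

Let $\Perc$ be the set of configurations with an infinite cluster. As in \cite{KK}, the
starting measures of interest are $\mu^+$ if $h>0$, and the translation-invariant elements of
$\mathcal G$ if $h=0$. The model is in the \emph{high-intensity regime} if they give $\Perc$
positive probability, and in the \emph{low-intensity regime} if they give it probability zero.

\begin{theorem}\label{thm:loss}
Consider the hard-core model, any $\mu\in\mathcal G$, and $0<t<t_G$.
\begin{enumerate}[(a)]
\item Every $\eta\in\Perc$ is bad for every specification for $\mu_t$. In particular $\mu_t$
is non-Gibbs, at every intensity.
\item In the high-intensity regime, for the starting measures just named, the bad
configurations of every specification for $\mu_t$ have full $\mu_t$-measure.
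\item If $\mu(\Perc)=0$, as in the low-intensity regime, then $\mu_t$ has a specification
whose bad configurations form a $\mu_t$-null set.
\end{enumerate}
\end{theorem}

\begin{remark}
The definition of the high-intensity regime in \cite{KK} leaves the quantifier on $\mu$
implicit. We take the regime to be a property of the model, so for $h=0$ the condition refers
to all translation-invariant Gibbs measures. If only $\mu(\Perc)>0$ is known for the given
$\mu$, then (a) yields bad configurations of measure at least $\mu(\Perc)$. This is one when
$\mu$ is extremal or ergodic.
\end{remark}

We turn to the soft-core model.

\begin{theorem}\label{thm:scgibbs}
Let $\beta<\infty$ and $\mu\in\mathcal G$. If $c(h+\theta)<1$ and $c(h-\theta)<1$, then
$\mu_t$ is Gibbs. In particular, $\mu_t$ is Gibbs
\begin{enumerate}[(a)]
\item for all $t<t_0$, with some $t_0=t_0(\beta,h)>0$;
\item for all $t>0$, if $\beta<\log\frac{2d+1}{2d-1}$;
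\item for all $t>t_1$, with some $t_1=t_1(\beta,h)<\infty$, if $c(h)<1$.
\end{enumerate}
\end{theorem}

The hypothesis of (c) says that $\bar\alpha$ satisfies Dobrushin's condition. It therefore
holds in the neighborhoods of $\delta_{\pm1}$ used in \cite[Theorem 2.16]{KK}. For the last
result let $\cb_i=(-1)^{i_1+\dots+i_d}$ be the checkerboard configuration.

\begin{theorem}\label{thm:scloss}
Let $d\geq2$ and $h=0$. There is a constant $\beta_d$ such that, whenever
$\beta_d+\theta/d\leq\beta<\infty$, the configuration $\cb$ is bad for every specification
for $\mu_t$, for all $\lambda>0$ and $\mu\in\mathcal G$. In particular, for $\beta>\beta_d$
the measure $\mu_t$ is non-Gibbs at all sufficiently large times.
\end{theorem}

\section{Proofs for the constrained static model}\label{sec:static}

\subsection{The first-layer model}\label{sec:first}

Given $\omega_{\Lambda^c}$ and $\eta_{\Lambda^c}$, the pair $(\omega_\Lambda,\eta_\Lambda)$
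has probability proportional to
\begin{equation}\label{eq:joint}
B_\Lambda(\omega)\prod_{i\in\Lambda}p_t(\omega_i,\eta_i).
\end{equation}
Normalizing \eqref{eq:joint} in $\omega_\Lambda$, with $\omega=\tau$ outside $\Lambda$,
defines a measure $\pi^\eta_\Lambda(\cdot|\tau)$ which depends on $\eta$ only through
$\eta_\Lambda$. (For $\beta=\infty$ we omit those $\tau$ for which all weights vanish. This
never happens for $\tau=+,-,0$.) Under this measure $\omega$ and $\eta$ have the same
occupied sites in $\Lambda$. For $\beta<\infty$ the signs on these sites form an Ising model
with weight
\[
\exp\Big(\frac\beta2\sum_{\substack{\{i,j\}\cap\Lambda\neq\emptyset\\ i\sim j}}\omega_i\omega_j
+\sum_{i\in\Lambda}(h+\theta\eta_i)\,\omega_i\Big).
\]
We call this the \emph{first-layer model} of $\eta$. By the \emph{posterior} we mean the
conditional law of $\omega$ given $\eta$. By \eqref{eq:joint}, for almost every $\eta$ the
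posterior is a Gibbs measure of the first-layer model, that is, its conditional distributions
are the $\pi^\eta_\Lambda$. For \emph{every} $\eta$ we put
\[
\pi^\eta_\pm=\lim_{\Lambda\uparrow\Z^d}\pi^\eta_\Lambda(\cdot|\pm).
\]
These weak limits exist and are described as follows.

\medskip\noindent\emph{Hard-core case.} Each cluster $C$ of $\eta$ carries a single sign.
Under $\pi^\eta_\Lambda(\cdot|\pm)$ the clusters touching $\Lambda^c$ have the sign $\pm$,
and the others are independent. Hence under $\pi^\eta_\pm$ all infinite clusters have the
sign $\pm$, and the finite clusters are independently minus with probability
\begin{equation}\label{eq:cluster}
\frac1{1+e^{2H(C)}},\qquad H(C)=\sum_{i\in C}(h+\theta\eta_i).
\end{equation}

\noindent\emph{Soft-core case.} The FKG inequality has the following standard consequences
\cite[Chapter 3]{FV}, \cite[Section 4]{GHM}.
\begin{enumerate}[(M1)]
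\item For increasing local $f$, $\pi^\eta_\Lambda(f|+)$ decreases to $\pi^\eta_+(f)$ and
$\pi^\eta_\Lambda(f|-)$ increases to $\pi^\eta_-(f)$.
\item The $\pi^\eta_\pm$ are Gibbs measures of the first-layer model, and all others lie
stochastically between them.
\item For a fixed occupied set, $\pi^\eta_\pm$ are stochastically increasing in $\eta$.
\end{enumerate}

In both cases, if $\eta$ vanishes on $\partial\Lambda$ then so does $\omega$. Consequently,
\begin{equation}\label{eq:shell}
\begin{gathered}
\text{if $\eta_{\partial\Lambda}=0$, then $\pi^\eta_+$ and, almost surely, the posterior}\\
\text{have the same marginal on $\Lambda$ as $\pi^\eta_\Lambda(\cdot|0)$.}
\end{gathered}
\end{equation}

\subsection{Dobrushin uniqueness}

\begin{lemma}\label{lem:uniq}
If $\beta<\infty$ and $\bar c=\max\{c(h+\theta),c(h-\theta)\}<1$, then
$\pi^\eta_+=\pi^\eta_-$ for all $\eta$.
\end{lemma}

\begin{proof}
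Let $\delta=\sup_i[\pi^\eta_+(\omega_i=1)-\pi^\eta_-(\omega_i=1)]$. For an occupied site $i$
we have $\pi^\eta_\pm(\omega_i=1)=\pi^\eta_\pm(\varphi_i)$, where
$\varphi_i(\omega)=\varphi(h+\theta\eta_i+\frac\beta2\sum_{j\sim i}\omega_j)$. By
\eqref{eq:c}, the function $\frac{\bar c}{2d}\sum_{j\sim i}\one\{\omega_j=1\}-\varphi_i$ is
increasing in the signs of the occupied sites. So (M2) gives
$\pi^\eta_+(\varphi_i)-\pi^\eta_-(\varphi_i)\leq\bar c\,\delta$. Thus
$\delta\leq\bar c\,\delta$ and $\delta=0$. Stochastically ordered measures with the same
single-site marginals coincide.
\end{proof}

\subsection{Peierls argument}

Let $d\geq2$, and let $b(A)$ be the number of bonds leaving a finite set $A$. The classical
contour count (see e.g.\ \cite{LM}) provides $\kappa=\kappa(d)\geq1$ such that at most
$\kappa^n$ finite sets $A\ni0$, with $A$ and $A^c$ connected, have $b(A)=n$. We set
$\beta_d=\log(5\kappa)$.

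\begin{lemma}\label{lem:peierls}
If $h=0$ and $\beta_d+\theta/d\leq\beta<\infty$, then
$\pi^{\cb}_+(\omega_0=-1)\leq\frac14$ and $\pi^{\cb}_-(\omega_0=1)\leq\frac14$.
\end{lemma}

\begin{proof}
Put $s(A)=\sum_{i\in A}\cb_i$. In $2d\,s(A)=\sum_{i\in A}\sum_{j\sim i}\cb_i$ the bonds inside
$A$ contribute zero, so $|s(A)|\leq b(A)/2d$. Let $\Lambda$ be a box around $0$. Under
$\pi^{\cb}_\Lambda(\cdot|+)$ the set $M\subset\Lambda$ of minus sites has weight
$e^{-\mathcal H(M)}$, where $\mathcal H=\beta b+2\theta s$.

For $A\subset\Lambda$ let $\mathcal M_A$ be the event that every bond leaving $A$ leads from
$M$ to $M^c$. If $0\in M$, fill in the holes of the component of $0$ in $M$. This gives a set
$A\ni0$, with $A$ and $A^c$ connected, for which $\mathcal M_A$ occurs.

Fix $A$ and a unit vector $e$. For $M\in\mathcal M_A$ let $O=M\setminus A$ and
$I=A\setminus M$. No site of $O$ has a neighbor in $A$, and all neighbors of $I$ lie in $A$.
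In particular $I+e\subset A$, so the map $M\mapsto M'=O\cup(I+e)$ is injective. Since the
shift reverses the checkerboard,
\begin{align*}
b(M)&=b(O)+b(I)+b(A), & s(M)&=s(O)-s(I)+s(A),\\
b(M')&=b(O)+b(I), & s(M')&=s(O)-s(I).
\end{align*}
Thus $\mathcal H(M)-\mathcal H(M')=\beta b(A)+2\theta s(A)\geq\beta_d\,b(A)$, and
$\mathcal M_A$ has probability at most $(5\kappa)^{-b(A)}$. Summing over $A$ gives
$\pi^{\cb}_\Lambda(\omega_0=-1|+)\leq\sum_{n\geq1}5^{-n}=\frac14$, and we let
$\Lambda\uparrow\Z^d$. The same argument for $-\cb$, followed by a global spin flip, gives
the second bound.
\end{proof}

\section{Proofs for the time-evolved models}\label{sec:dyn}

We begin with the two statements common to both models. For $\xi\in E^\Delta$ define
\[
F_\xi(\omega)=\sum_{\sigma\in E^\Delta}B_\Delta(\sigma_\Delta\omega)
\prod_{i\in\Delta}p_t(\sigma_i,\xi_i).
\]
This nonnegative function depends only on $\omega_{\partial\Delta}$. Since vacancies are
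preserved and do not interact, $F_0\equiv1$.

\begin{lemma}\label{lem:vac}
Let $\omega$ have any law whose conditional distribution in $\Delta$ is $\gamma_\Delta$, and
let $\pi^\eta$ be a version of the posterior. Then the conditional probability of
$\eta_\Delta=\xi$ given $\eta_{\Delta^c}$ is
\begin{equation}\label{eq:kernel}
\frac{\pi^{0_\Delta\eta}(F_\xi)}{\sum_{\xi'\in E^\Delta}\pi^{0_\Delta\eta}(F_{\xi'})}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:joint}, given $\omega_{\Delta^c}$ and $\eta_{\Delta^c}$, the event
$\eta_\Delta=\xi$ is $F_\xi(\omega)$ times as likely as the event $\eta_\Delta=0$. So for
bounded measurable $g=g(\eta_{\Delta^c})$,
\[
\E[g;\,\eta_\Delta=\xi]=\E[g\,F_\xi(\omega);\,\eta_\Delta=0]
=\E[g\,\pi^{0_\Delta\eta}(F_\xi);\,\eta_\Delta=0].
\]
Thus the distributions of $\eta_{\Delta^c}$ on the events $\{\eta_\Delta=\xi\}$ have the
densities $\pi^{0_\Delta\eta}(F_\xi)$ with respect to one common measure. Normalizing gives
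\eqref{eq:kernel}.
\end{proof}

Let $\hat\gamma_\Delta(\xi|\eta)$ be the expression \eqref{eq:kernel} with $\pi_+$ in place
of $\pi$. It is defined for all $\eta$, the denominator being at least $1$.

\begin{proposition}\label{prop:crit}
Let $\beta\in(0,\infty]$, $\mu\in\mathcal G$ and $t>0$.
\begin{enumerate}[(a)]
\item $\hat\gamma$ is a specification. If $\pi^\eta_+$ is a version of the posterior, then
$\hat\gamma$ is a specification for $\mu_t$.
\item If $\zeta\mapsto\pi^\zeta_+$ is weakly continuous at $0_\Delta\eta$ for every $\Delta$,
then $\eta$ is good for $\hat\gamma$.
\item Suppose that, for some site $i$ and some finite configurations $\eta^n\to\eta$, the
vectors $\hat\gamma_i(\cdot|\eta^n)$ do not converge. Then $\eta$ is bad for every
specification for $\mu_t$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Draw $\omega$ from $\gamma_\Lambda(\cdot|+)$. Then the law $\nu_\Lambda$ of
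$\eta_\Lambda$ is strictly positive, and the posterior is $\pi^\eta_\Lambda(\cdot|+)$. Lemma
\ref{lem:vac}, applied for $\Delta\subset\Lambda$, shows that
\begin{equation}\label{eq:limit}
\hat\gamma_\Delta(\xi|\eta)=\lim_{\Lambda\uparrow\Z^d}\nu_\Lambda(\xi|\eta_{\Lambda\setminus\Delta})
\qquad\text{for every }\eta .
\end{equation}
Elementary conditional probabilities satisfy \eqref{eq:cons}, hence so do their limits. The
second assertion is Lemma \ref{lem:vac}.

(b) This is immediate from \eqref{eq:kernel}, as the $F_\xi$ are local.

(c) Let $\tilde\gamma$ be a specification for $\mu_t$. Take a box $\Lambda\supset\Lambda_n$
which contains $i$, its neighbors, and all particles of $\eta^n$. Let $U_n$ be the set of
configurations equal to $\eta^n$ on $\Lambda\cup\partial\Lambda$; they vanish on
$\partial\Lambda$. By \eqref{eq:shell} and Lemma \ref{lem:vac},
\[
\tilde\gamma_i(\cdot|\zeta)=\hat\gamma_i(\cdot|\eta^n)\qquad\text{for $\mu_t$-almost all }\zeta\in U_n .
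\]
Moreover $\mu_t(U_n)>0$. Indeed, under any boundary condition
$\gamma_{\Lambda\cup\partial\Lambda}$ charges the configuration which has a plus at each
particle of $\eta^n$ and is empty otherwise, and $p_t(1,\pm1)>0$. So we can pick
$\zeta^n\in U_n$ satisfying the displayed equality. Then $\zeta^n\to\eta$, while
$\tilde\gamma_i(\cdot|\zeta^n)$ does not converge.
\end{proof}

We apply (c) to the following finite configurations. For $k>n$, let
\[
\eta^{n,k}_\pm=\eta\ \text{ on }\Lambda_n,\qquad
\eta^{n,k}_\pm=\pm1\ \text{ on }\Lambda_k\setminus\Lambda_n,\qquad
\eta^{n,k}_\pm=0\ \text{ outside }\Lambda_k .
\]
Once $k=k(n)$ is chosen we write $\eta^n_\pm$. The \emph{alternating sequence}
$\eta^1_+,\eta^1_-,\eta^2_+,\eta^2_-,\dots$ converges to $\eta$.

\subsection{Gibbs property for the soft-core model}\label{sec:scgibbs}

\begin{proof}[Proof of Theorem \ref{thm:scgibbs}]
By Lemma \ref{lem:uniq} and (M2), $\pi^\eta_+=\pi^\eta_-$ is a version of the posterior. For
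increasing local $f$, (M1) shows that $\eta\mapsto\pi^\eta_+(f)$ is both an infimum and a
supremum of continuous functions, hence continuous. Such $f$ span the local functions. By
Proposition \ref{prop:crit}(a),(b), $\hat\gamma$ is a quasilocal specification for $\mu_t$.

The three special cases follow from the three properties of $c$ listed after \eqref{eq:c}.
For (a), $\theta\to\infty$ as $t\to0$. For (b), the condition on $\beta$ reads
$2d\tanh(\beta/2)<1$. For (c), $\theta\to0$ as $t\to\infty$.
\end{proof}

\begin{remark}
The theorem extends to a priori measures with zeros. If $\alpha(1)\alpha(-1)=0$, then $\mu$
and $\mu_t$ are product measures and there is nothing to prove. If only $\alpha(0)$ vanishes,
we work on $\{-1,1\}^{\Z^d}$. There Lemma \ref{lem:vac} holds with $+_\Delta$ in place of
$0_\Delta$ and with $F_\xi(\omega)=\prod_{i\in\Delta}p_t(\omega_i,\xi_i)/p_t(\omega_i,1)$, as
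one sees by conditioning on $\omega$ and $\eta_{\Delta^c}$. The rest of the proof is unchanged.
\end{remark}

\subsection{Loss of the Gibbs property for the soft-core model}

\begin{proof}[Proof of Theorem \ref{thm:scloss}]
Take $\eta=\cb$. The ferromagnetic Ising model on $\Z^d$ in a constant nonzero field has
exactly one Gibbs measure (a consequence of the Lee-Yang theorem, see
\cite[Chapters 3 and 6]{FV}). This remains true when the field is changed at finitely many
sites, since reweighting by a positive local function is a bijection between the two sets of
Gibbs measures. So the first-layer model of $\eta_{\Lambda_n}\pm$ has a unique Gibbs measure
$\rho^n_\pm$. By (M3), $\rho^n_+$ dominates $\pi^\eta_+$, and $\rho^n_-$ is dominated by
$\pi^\eta_-$.

For $\zeta=\eta^{n,k}_\pm$, the measure $\pi^\zeta_+$ is this same first-layer model in
$\Lambda_k$ with free boundary condition. By uniqueness it converges to $\rho^n_\pm$ as
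$k\to\infty$. By Lemma \ref{lem:peierls} we can therefore choose $k(n)$ such that
\begin{equation}\label{eq:gap}
\pi^\zeta_+(\omega_0=-1)\leq\tfrac13\ \text{ for }\zeta=\eta^n_+,\qquad
\pi^\zeta_+(\omega_0=-1)\geq\tfrac23\ \text{ for }\zeta=\eta^n_- .
\end{equation}
Now $\nu_\Lambda(\eta_\Lambda)$ is proportional to the sum of \eqref{eq:joint} over
$\omega_\Lambda$, and $p_t(a,-1)=e^{-2\theta a}p_t(a,1)$. So \eqref{eq:limit} gives, whenever
$\zeta_0=1$,
\[
\frac{\hat\gamma_0(-1|\zeta)}{\hat\gamma_0(1|\zeta)}=\pi^\zeta_+(e^{-2\theta\omega_0})
=e^{-2\theta}+2\sinh(2\theta)\,\pi^\zeta_+(\omega_0=-1).
\]
By \eqref{eq:gap} this ratio does not converge along the alternating sequence. Its
denominator is bounded away from zero, because the $F_\xi$ are strictly positive local
functions for $\beta<\infty$. Proposition \ref{prop:crit}(c) concludes the proof.
\end{proof}

\subsection{The time-evolved hard-core model}\label{sec:hc}

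Let $\beta=\infty$. Applying \eqref{eq:shell} to finite unions of finite clusters, we see
that the posterior gives the finite clusters the independent signs \eqref{eq:cluster}. Hence
\begin{equation}\label{eq:post}
\text{if $\mu$-almost surely no infinite cluster is minus, then $\pi^\eta_+$ is the posterior.}
\end{equation}
We also note that if $\eta$ and $\zeta$ agree within distance $r$ of a finite set $A$, then
\begin{equation}\label{eq:small}
\text{the clusters which meet $A$ and have at most $r$ sites are the same for $\eta$ and $\zeta$,}
\end{equation}
and they have the same fields $H$.

\begin{proof}[Proof of Theorem \ref{thm:rec}]
Under $\gamma_\Lambda(\cdot|+)$, changing the cluster $C$ of a site $i$ from minus to plus is
injective and multiplies the weight by $e^{2h|C|}$. So $i$ lies in a minus cluster of at
least $r$ sites with probability at most $e^{-2hr}$. This event is local, so the bound passes
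to $\mu^+$, and \eqref{eq:post} applies.

Since $\theta<h$, every finite cluster satisfies $H(C)\geq(h-\theta)|C|$. By
\eqref{eq:cluster}, under $\pi^\eta_+$ a cluster with more than $r$ sites is minus with
probability at most $e^{-2(h-\theta)r}$. By \eqref{eq:small}, if $\eta$ and $\zeta$ agree
within distance $r$ of $A$, the marginals of $\pi^\eta_+$ and $\pi^\zeta_+$ on $A$ differ by
at most $2|A|e^{-2(h-\theta)r}$ in total variation. Thus $\eta\mapsto\pi^\eta_+$ is
continuous, and Proposition \ref{prop:crit}(a),(b) shows that $\mu^+_t$ is Gibbs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:loss}]
(a) Let $i$ lie in an infinite cluster of $\eta$, and put $\zeta=0_i\eta$. Some neighbor of
$i$ lies in an infinite cluster of $\zeta$. A cluster $C$ of $0_i\eta^{n,k}_\pm$ which meets
the annulus $\Lambda_k\setminus\Lambda_n$ contains at least $k-n$ of its sites. So, for
$i\in\Lambda_n$,
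\[
\pm H(C)\geq(\theta-h)(k-n)-(\theta+h)|\Lambda_n| .
\]
Since $\theta>h$, we can choose $k(n)$ to make the right-hand side at least $n$. For large
$n$, a given finite cluster of $\zeta$ is also a cluster of $0_i\eta^n_\pm$, whereas a given
site in an infinite cluster of $\zeta$ is connected to the annulus. By \eqref{eq:cluster},
\begin{equation}\label{eq:conv}
\pi_+^{0_i\eta^n_\pm}\longrightarrow\pi^\zeta_\pm\qquad\text{as }n\to\infty .
\end{equation}
For $\Delta=\{i\}$ we have
\[
F_1-F_{-1}=\lambda e^{-2t}\Big(e^{h}\,\one\{\text{no neighbor of $i$ is minus}\}
-e^{-h}\,\one\{\text{no neighbor of $i$ is plus}\}\Big).
\]
Under $\pi^\zeta_+$ some neighbor of $i$ is surely plus, and with positive probability none
is minus. Thus $\pi^\zeta_+(F_1-F_{-1})>0$, and likewise $\pi^\zeta_-(F_1-F_{-1})<0$. By
\eqref{eq:kernel} and \eqref{eq:conv}, the difference
$\hat\gamma_i(1|\cdot)-\hat\gamma_i(-1|\cdot)$ has a strictly positive limit along
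$\eta^n_+$ and a strictly negative limit along $\eta^n_-$. Proposition \ref{prop:crit}(c),
applied to the alternating sequence, shows that $\eta$ is bad.

(b) Particles do not move, so $\mu_t(\Perc)=\mu(\Perc)$, and by (a) it suffices to see that
$\mu(\Perc)=1$. The event $\Perc$ is a translation-invariant tail event. For $\mu^+$ the
claim follows from tail triviality. If $h=0$ and $\mu$ is translation invariant with
$\mu(\Perc)<1$, then $\mu(\cdot|\Perc^c)$ is a translation-invariant element of $\mathcal G$
which gives $\Perc$ probability zero. This is excluded in the high-intensity regime.

(c) By \eqref{eq:post}, $\hat\gamma$ is a specification for $\mu_t$. If $\eta\notin\Perc$,
then \eqref{eq:small} with $r$ large shows that every finite marginal of $\pi^\zeta_+$ is
constant for $\zeta$ near $\eta$. The same holds near each $0_\Delta\eta$, which also lies
outside $\Perc$. By Proposition \ref{prop:crit}(b), all bad configurations of $\hat\gamma$
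lie in $\Perc$, and $\mu_t(\Perc)=\mu(\Perc)=0$.
\end{proof}

\end{document}
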